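\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pmch}[1]{\text{$P$-$\mathrm{mch}$}(#1)}

\title{Avoidance and distribution of patterns in column strict fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Harmse and Remmel expressed the distribution of a two-column
pattern $P$ in column strict fillings through a single sequence
$full_n^P$. For such patterns, the numbers of fillings that avoid $P$
therefore determine the whole distribution. This was conjectured for
patterns of every width, by Nakamura for permutations and by Harmse and
Remmel for two or more rows. We disprove both conjectures. For all but
finitely many shapes with at least three columns, no prescribed finite set
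of coefficients or algebraic values of the distribution polynomials
determines those polynomials. We give an explicit counterexample consisting
of two permutations of length $48$. We also find the order of growth of
$full_n^P$ for every two-column pattern, and show that its generating
function can be rational, algebraic, or not D-finite.
\end{abstract}

\section{Introduction}

A \emph{column strict filling} is an arrangement of $1,\ldots,kn$ in $k$
rows and $n$ columns in which every column increases upward. We write
$\F_{n,k}$ for the set of these fillings, so that $\F_{n,1}=S_n$, and
$F(i,c)$ for the entry of $F$ in row $i$ from the bottom and column $c$.
The \emph{word} $w(F)$ has as its $m$-th letter the index of the column
containing $m$. Thus $w$ is a bijection from $\F_{n,k}$ to the words in
which each of $1,\ldots,n$ occurs $k$ times.

Let $P\in\F_{j,k}$. A \emph{$P$-match} of $F$ at position $i$ means that
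columns $i,\ldots,i+j-1$ of $F$ are order isomorphic to $P$. With
$\Pmch{F}$ the number of such positions, put
\[
D^P(x,t)=1+\sum_{n\ge1}\frac{t^n}{(kn)!}\sum_{F\in\F_{n,k}}x^{\Pmch{F}},
\qquad A^P(t)=D^P(0,t).
\]
Patterns $P$ and $Q$ are \emph{$c$-Wilf equivalent} if $A^P=A^Q$, and
\emph{strongly $c$-Wilf equivalent} if $D^P=D^Q$. For $j=2$, let
$Full_n^P$ consist of the $F\in\F_{n,k}$ with a $P$-match at all $n-1$
positions, and let $full_n^P=|Full_n^P|$. For a single pattern, the main
theorem of Harmse and Remmel reads as follows.

\begin{theorem}[{\cite[Theorem 2]{HR}}]\label{thm:HR}
If $P\in\F_{2,k}$, then
\[
D^P(x,t)=\frac{1-x}{1-x+\sum_{n\ge1}full_n^P\,((x-1)t)^n/(kn)!}
=\frac{1-x}{A^P((1-x)t)^{-1}-x}.
\]
\end{theorem}

This raises two questions. For which patterns does $A^P$ determine $D^P$?
And how does $full_n^P$ behave for a general $P$?

The expected answer to the first question was ``for all of them.'' Nakamura
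\cite{N} conjectured that $c$-Wilf equivalent permutations are strongly
$c$-Wilf equivalent; see also \cite[Conjecture 1.2]{DE} and \cite{LS}. The
same conjecture for $k\ge2$ is due to Harmse and Remmel, as recorded in
\cite[Section 1]{PR}. It is known for patterns whose matches can share at
most one column, by \cite{E,MR} for $k=1$ and by work of Harmse and Remmel
for $k\ge2$ (see \cite{PR}). We shall show that two columns is the exact
limit, even if much more than $A^P$ is given.

\begin{theorem}\label{thm:main}
Let $q\in\Q[x]$ be nonzero. For all but finitely many pairs $(j,k)$ with
$j\ge3$ and $k\ge1$, there are $P,Q\in\F_{j,k}$ such that $D^P\ne D^Q$,
although the coefficient of each $t^n$ in $D^P(x,t)-D^Q(x,t)$ is divisible
by $q(x)$.
\end{theorem}

The choice $q=x$ refutes the conjectures for every $k\ge1$ and for every
$j\ge3$. The choice $q=x^m$ shows that it is not enough to know, for every
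$n$, the numbers of fillings with exactly $0,1,\ldots,m-1$ matches. Some
exceptional pairs are unavoidable, since the conjecture is true in $S_3$.
For $q=x$ we also have explicit examples.

\begin{theorem}\label{thm:ex}
The following permutations in $S_{48}$ are $c$-Wilf equivalent.
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{l*{16}{r}}
\sigma=&2&1&4&6&8&9&10&14&15&17&18&24&25&29&30&36\\
&5&3&11&13&16&19&20&23&26&28&31&35&37&40&41&44\\
&12&7&21&22&27&32&33&34&38&39&42&43&45&46&47&48\\[6pt]
\tau=&2&1&4&6&8&9&13&14&16&17&22&23&24&28&29&39\\
&5&3&10&12&15&18&21&25&27&30&33&34&35&38&40&46\\
&11&7&19&20&26&31&32&36&37&41&42&43&44&45&47&48
\end{array}
\]
They are not strongly $c$-Wilf equivalent: $15$ elements of $S_{80}$ have
three $\sigma$-matches, and $18$ have three $\tau$-matches. Sorting each
displayed line into a column gives two patterns in $\F_{3,16}$ that are
also $c$-Wilf equivalent but not strongly so.
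\end{theorem}

On the second question, \cite{HR} characterizes the standard tableaux with
$full_n^P=1$ for all $n$ and treats two further small cases. The case
$w(P)=121212$, left open there, was related to shifted tableaux by Bach and
Pan \cite{Pan}. We treat all $P$. As we shall see in Section 5, it is enough
to consider standard tableaux, that is, patterns with increasing rows. Then
$w(P)$ is a Dyck word, and it factors uniquely into prime Dyck words
$w(P_1)\cdots w(P_d)$. We call $P_1,\ldots,P_d$ the \emph{prime factors} of
$P$, and let $k_a$ be the number of rows of $P_a$. For $d\ge2$, let $p>0$
be the degree of the positive homogeneous harmonic function that vanishes
on the boundary of the $(d-1)$-dimensional cone
\[
\mathcal C=\Big\{z\in\mathbb R^d:\ \sum_a\sqrt{k_a}\,z_a=0,\quad
\frac{z_1}{\sqrt{k_1}}>\cdots>\frac{z_d}{\sqrt{k_d}}\Big\}.
\]

\begin{theorem}\label{thm:full}
Let $P\in\F_{2,k}$ be a standard tableau with $d$ prime factors, and let
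$\Phi(t)=\sum_{n\ge1}full_n^Pt^n$.
\begin{enumerate}
\item $\Phi$ is rational if and only if $d=1$. In that case
$full_n^P=\Theta(\lambda_P^n)$ for an algebraic number $\lambda_P$.
\item If $d\ge2$, then $full_n^P=\Theta(\mu^nn^{-\alpha})$, where
\[
\mu=k^k\prod_{a=1}^d\frac{\lambda_{P_a}}{k_a^{k_a}}
\quad\mbox{and}\quad \alpha=p+\frac{d-1}2 .
\]
\item If $d=2$, then $\alpha=3/2$ and $\Phi$ is algebraic.
\item If $d=3$, put $\kappa=k_1k_3/((k_1+k_2)(k_2+k_3))$. Then
$\alpha=1+\pi/\arccos\sqrt\kappa$ and $\Phi$ is transcendental. If
$\kappa\notin\{\frac14,\frac12,\frac34\}$, then $\Phi$ is not D-finite.
\end{enumerate}
\end{theorem}

For example, if $w(P)=12\,12\,1122$, then $\kappa=1/3$, so the numbers
$full_n^P$ in Theorem \ref{thm:HR} satisfy no linear recurrence with
polynomial coefficients.

The paper is organized as follows. Section 2 recalls the cluster method.
In Section 3 we compute $D^P(x,t)$ for a family of patterns of arbitrary
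width. Section 4 uses this family to prove Theorems \ref{thm:main} and
\ref{thm:ex}. Section 5 contains the proof of Theorem \ref{thm:full}.

\section{Clusters}

We use the cluster method of Goulden and Jackson \cite{GJ}, in the form
developed for permutations in \cite{N,EN}. Fix $P\in\F_{j,k}$ with
$j\ge2$. For $S\subseteq[1,n-j+1]$, the \emph{windows} of $S$ are the
intervals $[i,i+j-1]$ with $i\in S$. For $n\ge j$, we call $S$ a
\emph{covering} of $[1,n]$ if any two adjacent columns lie in a common
window. Let $e_P(S)$ count the $F\in\F_{n,k}$ with a $P$-match at every
$i\in S$. We call such a pair $(F,S)$ a \emph{cluster}, and put
\[
C_n^P(u)=\sum_{S\text{ covering }[1,n]}e_P(S)\,u^{|S|}.
\]
Expand $x^{\Pmch F}$ as the sum of $(x-1)^{|S|}$ over all sets $S$ of match
positions, and cut $F$ between adjacent columns that share no window of
$S$. The pieces are single columns and clusters, and the entries may be
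distributed among them freely. Hence
\begin{equation}\label{eq:cluster}
D^P(x,t)=\Big(1-\frac t{k!}-\sum_{n\ge j}C_n^P(x-1)\frac{t^n}{(kn)!}\Big)^{-1}.
\end{equation}
When $j=2$, we have $C_n^P(u)=full_n^Pu^{n-1}$, and this is Theorem
\ref{thm:HR}.

Call $P,Q\in\F_{j,k}$ \emph{$q$-twins} if $C_n^P(u)-C_n^Q(u)$ is divisible
by $q(u+1)$ for every $n$ and is nonzero for some $n$. By
(\ref{eq:cluster}), the coefficient of $t^n$ in $D^P$ is
$C_n^P(x-1)/(kn)!$ plus a universal polynomial in the $C_m^P(x-1)$ with
$m<n$. Therefore $q$-twins satisfy the conclusion of Theorem
\ref{thm:main}.

\section{Periodic patterns}

Fix $j\ge3$. For a word $v$ over $\mathbb Z$, let $v+c$ be the result of
adding $c$ to each letter, and let $v|_I$ be the subword of letters in the
interval $I$. We write $\bar a$ for $-a$. A \emph{walk} is a word in which
neighboring letters differ by at most $1$. If $v$ is a walk, then so is
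$v|_I$, since a walk that leaves $I$ and returns does so through the same
endpoint.

A \emph{frame} $X$ is a walk of negative integers that begins and ends with
$\bar1$, together with a mark $\star$ placed between two neighboring
letters that are both at most $-j$. For $1\le r<j$, let $X_r$ be the
maximal factor around $\star$ whose letters are less than $-r$. It is
flanked on both sides by the letter $\bar r$. An \emph{insert} $Y$ is a walk
of nonnegative integers that begins and ends with $0$. Put
\[
L_X(c,r)=\#\{\mbox{positive letters of }X_r+c\},\qquad
R_Y(e)=\#\{\mbox{letters of $Y$ that are at most }e\}.
\]

Take a nonempty list of pairs $(X,Y)$. In each pair, substitute $Y$ for the
mark of $X$. Concatenate the results, and append any number of letters
$\bar1$. Call this word $\omega$, and let $k$ be its length. Every integer
occurs exactly $k$ times in
\[
\Omega=\cdots(\omega-1)\,\omega\,(\omega+1)(\omega+2)\cdots,
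\]
so there is a $P\in\F_{j,k}$ with $w(P)=\Omega|_{[1,j]}$. We call $P$ a
\emph{periodic pattern}. The frames will be rigid for the same reason as the
degenerate tableaux of \cite{HR}, and only the inserts will be able to move.

Given a covering $S$ of $[1,n]$ and $2\le c\le n$, let $c-r_c$ be the first
column of the leftmost window containing $c$. Note that $1\le r_c<j$.

\begin{theorem}\label{thm:prod}
If $P$ is a periodic pattern and $S$ is a covering of $[1,n]$, then
\begin{equation}\label{eq:prod}
e_P(S)=\prod_{c=j+1}^nh(c,r_c),\qquad\mbox{where}\quad
h(c,r)=\prod_{(X,Y)}\binom{L_X(c,r)+R_Y(n-c)}{R_Y(n-c)}.
\end{equation}
\end{theorem}

\begin{proof}
Let $v=\Omega|_{[1,n]}$. By periodicity, $F$ is counted by $e_P(S)$ exactly
when $w(F)|_I=v|_I$ for each window $I$. Identify the $i$-th occurrence of a
letter in $w(F)$ with its $i$-th occurrence in $v$. We are then counting
the rearrangements of $v$ that preserve the order of any two letters whose
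values share a window. Since $S$ is a covering, every subword of $v$ that is
a walk keeps its order.

Call a letter of $v$ \emph{free} if it comes from a factor $Y+c$ of
$\omega+c$ with $2\le c\le n$. We claim that the other letters form a walk.
Those from $\omega+c$ with $c\ge2$ are obtained by deleting all inserts
from $(\omega+2)(\omega+3)\cdots$, which leaves a walk beginning with $1$,
and restricting to $[1,n]$. For $c\le1$ only letters of inserts survive in
$v$, and each nonempty $(Y+c)|_{[1,n]}$ is a walk that begins and ends with
$1$. This proves the claim, so the letters that are not free keep their
order.

Now fix a pair $(X,Y)$ and $2\le c\le n$, and let $r=r_c$. The word
$(Y+c)|_{[1,n]}$ is a walk that begins and ends with $c$. The two letters
flanking $X_r+c$ equal $c-r$, which shares a window with $c$. Hence the
factor of $w(F)$ between these two letters is a shuffle of
$(X_r+c)|_{[1,n]}$ and $(Y+c)|_{[1,n]}$. Outside these disjoint factors,
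$w(F)$ agrees with $v$.

Conversely, all these shuffles may be chosen arbitrarily. The letters of
$X_r+c$ are less than $c-r$ and those of $Y+c$ are at least $c$, so by the
definition of $r_c$ no window contains a letter of each. The two words
being shuffled have lengths $L_X(c,r_c)$ and $R_Y(n-c)$. Finally, for
$c\le j$ we have $r_c=c-1$ and $L_X(c,c-1)=0$.
\end{proof}

The proof gives two facts about every cluster $(F,S)$ of a periodic pattern.
\begin{itemize}
\item[(A)] $w(F)$ begins with $1\,1$ and ends with $n$.
\item[(B)] There are rows $i$ and $i'$, depending only on $\omega$, such that
$F(i',c+1)=F(i,c)+1$ and $F(i,c)\ge2$ for $1\le c<n$.
\end{itemize}
For (A), let $c_0\le1$ be least such that $\omega+c_0$ has a positive
letter. All its positive letters equal $1$, and so does the first positive
letter of $\omega+c_0+1$. The last letter of $v$ is an $n$ coming from some
$\omega+c$ with $c>n$. None of these letters lies in a shuffled factor.
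For (B), use the last letter of $\omega+c+1$ and the first letter of
$\omega+c+2$.

For any array $h(c,r)$ with $j<c\le n$ and $1\le r<j$, define
\begin{equation}\label{eq:rec}
\gamma_j=u,\qquad
\gamma_c=u\sum_{s=1}^{\min(j-1,\,c-j)}a(c,s)\,\gamma_{c-s},\qquad
a(c,s)=\prod_{i=0}^{s-1}h(c-i,j-1-i).
\end{equation}
If consecutive windows end at $c-s$ and $c$, then $r_{c-i}=j-1-i$ for
$0\le i<s$. Thus $\gamma_n=\sum_Su^{|S|}\prod_ch(c,r_c)$. For the array in
(\ref{eq:prod}), which depends on $n$, this says $C_n^P=\gamma_n$. Together
with (\ref{eq:cluster}), it determines $D^P(x,t)$ for every periodic
pattern.

\section{The proofs of Theorems \ref{thm:main} and \ref{thm:ex}}

We start by turning three-column periodic patterns into permutations.

\begin{lemma}\label{lem:fold}
Let $P,Q\in\F_{3,K}$ be periodic $q$-twins with $K\ge5$, and let
$z\in\{0,1,2\}$. Then $\F_{3K+2z,k}$ contains $q$-twins for every $k\ge1$.
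\end{lemma}

\begin{proof}
For a filling $F$ that underlies a cluster of $P$, define a permutation
$\phi(F)$ as follows. List the columns from left to right, each in the row
order $2,1,3,4,\ldots,K$. Between columns $c$ and $c+1$, insert $z$
increasing entries whose values lie between the two consecutive integers in
(B). Then standardize. By (A) and (B), $\phi(F)$ begins with $2\,1$ and ends
with its maximum. Let $\sigma=\phi(P)$.

Write $\mathsf u$ for an ascent and $\mathsf d$ for a descent. The up-down
word of $\sigma$ is $B\zeta B\zeta'B$, where $B=\mathsf d\mathsf u^{K-2}$
and $|\zeta|=|\zeta'|=z+1\le K-2$. If two $\sigma$-matches share at least
two entries, then a nonempty proper suffix of this word is also a prefix.
That suffix begins with $\mathsf d$, so it contains the last $B$, and hence
it begins with $B$. No copy of $B$ starts inside $\zeta$ or $\zeta'$,
because each is followed by $\mathsf d$. So the two matches are offset by
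$K+z$ or $2(K+z)$.

Call a cluster of $\sigma$ \emph{tight} if consecutive windows share at
least two entries. A tight cluster has length $n(K+z)-z$ for some $n\ge3$,
and its windows correspond to a covering $S$ of $[1,n]$ by windows of width
$3$. Removing the inserted positions and restoring the columns gives an $F$
counted by $e_P(S)$. The entries removed between columns $c$ and $c+1$ lie in
a match with both columns. They therefore increase and lie between the two
entries named in (B), so the permutation is $\phi(F)$. Conversely, each
such $\phi(F)$ has the required matches. Thus the polynomial $T_m(u)$
counting tight clusters of length $m$ is $C_n^P(u)$ if $m=n(K+z)-z$ with
$n\ge3$, and is $0$ otherwise.

In any cluster of $\sigma$, the last entry is the largest, since each
window ends with its maximum and that entry belongs to the next window.
Split a cluster that is not tight at the last place where consecutive
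windows share just one entry. This gives a cluster of some length $\ell$
and a tight cluster. The shared entry is the largest entry of the former
and the second smallest of the latter. The only freedom in reassembling
them is the value of the smallest entry of the tight cluster, for which
there are $\ell$ places. Hence
\[
C_m^\sigma=T_m+\sum_{\ell<m}\ell\,C_\ell^\sigma\,T_{m-\ell+1}.
\]
The same holds for the permutation $\tau$ built from $Q$. By induction on
$m$, we get $C_m^\sigma\equiv C_m^\tau$ modulo $q(u+1)$. The two differ at
the first $m$ at which the tight polynomials differ. This settles $k=1$.

For $k\ge2$, let $J=3K+2z$ and define $\hat\sigma\in\F_{J,k}$ by
$w(\hat\sigma)=w(\sigma)\,J^{k-1}\cdots2^{k-1}1^{k-1}$. Let $(F,S)$ be a
cluster of $\hat\sigma$ with $n$ columns. Its bottom row standardizes to a
permutation $\pi$ counted by $e_\sigma(S)$, so the largest entry of that
row is $F(1,n)$. Above the bottom row, the entries of each column are less
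than those of the preceding column, so the smallest is $F(2,n)$. Hence
$w(F)=w(\pi)\,n^{k-1}\cdots1^{k-1}$. Every such word has the required
matches, so $e_{\hat\sigma}(S)=e_\sigma(S)$. The same applies to $\tau$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:ex}.}
Take $j=3$ and a single pair $(X,Y)$ with $Y=0$. Let $P$ and $Q$ come from
the respective frames
\[
\bar1\,\bar2\,\bar3\,\bar4\,\bar5\star\bar4\,\bar3\,\bar2\,\bar3\,\bar4\,
\bar4\,\bar3\,\bar2\,\bar2\,\bar1
\qquad\mbox{and}\qquad
\bar1\,\bar2\,\bar3\,\bar4\,\bar4\star\bar4\,\bar3\,\bar2\,\bar3\,\bar4\,
\bar5\,\bar4\,\bar3\,\bar2\,\bar1 .
\]
Then $k=16$, and the contributions of $\omega+1,\ldots,\omega+8$ give
\begin{align*}
w(P)&=1\ \ 121\ \ 2131112\ \ 3211211223\ \ 321123211233\ \ 321233223\ \ 32333\ \ 3,\\
w(Q)&=1\ \ 121\ \ 213112\ \ 321121123\ \ 321112321123\ \ 3222332123\ \ 333323\ \ 3.
\end{align*}
These are the two fillings in the theorem, and Lemma \ref{lem:fold} with
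$z=0$ turns them into $\sigma$ and $\tau$. Here $h(c,r)=1+L_X(c,r)$ does not
depend on $n$, and its values are as follows.
\[
\begin{array}{c|ccc|ccc}
&h(4,2)&h(5,2)&h(c,2),\ c\ge6&h(4,1)&h(5,1)&h(c,1),\ c\ge6\\ \hline
P&3&5&6&9&13&14\\
Q&3&6&6&8&13&14
\end{array}
\]
By (\ref{eq:rec}), both patterns have $C_3=u$ and $C_4=3u^2$, while
\[
C_5^P=15u^3+45u^2\qquad\mbox{and}\qquad C_5^Q=18u^3+48u^2 .
\]
These two polynomials both equal $30$ at $u=-1$. From then on the
recursions are the same:
\[
C_6=6u(C_5+13C_4),\qquad C_n=6u(C_{n-1}+14C_{n-2})\quad(n\ge7).
\]
So $P$ and $Q$ are $q$-twins for $q=x$, and hence so are $\sigma$ and
$\tau$. Three matches in a permutation of length $80$ must start at $1$,
$17$ and $33$. The permutations that have them are counted by the
coefficient of $u^3$ in $C_5$, which is $15$ for $P$ and $18$ for $Q$.
\hfill$\Box$

\medskip
For a general $q$, we shall perturb a single cluster polynomial in a
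prescribed direction and leave all the others fixed. Let $V_c$ be the
$\Q$-span of the $u^m$ with $\lceil\frac{c-1}{j-1}\rceil\le m\le c-j+1$. If
$h$ is positive and rational, then the polynomial $\gamma_c=\gamma_c(h)$ of
(\ref{eq:rec}) lies in $V_c$ and has degree $c-j+1$.

\begin{lemma}\label{lem:perturb}
Let $N\ge2j$, let $h(c,r)$, $j<c\le N$, be a positive rational array, and
let $f\in V_N$. For all small rational $\epsilon$ there is a positive
rational array $h_\epsilon$, tending to $h$ as $\epsilon\to0$, with
$\gamma_N(h_\epsilon)=\gamma_N(h)+\epsilon f$.
\end{lemma}

\begin{proof}
With $a(c,0)=1$, we have $h(c-s+1,j-s)=a(c,s)/a(c,s-1)$, and different
pairs $(c,s)$ give different entries of $h$. So it suffices to perturb the
numbers $a(c,s)$. We run (\ref{eq:rec}) backward by a Euclidean division.

Put $\tilde\gamma_N=\gamma_N+\epsilon f$, and $\tilde\gamma_c=\gamma_c$ for
$N-j+2\le c<N$ and for $c=j$. Treat $c=N,N-1,\ldots,2j$ in turn. At stage
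$c$, the polynomials $\tilde\gamma_{c-1},\ldots,\tilde\gamma_{c-j+2}$ are
known and have degrees $c-j,\ldots,c-2j+3$. So there are unique numbers
$\tilde a(c,1),\ldots,\tilde a(c,j-2)$ for which
\[
\tilde\gamma_c/u-\sum_{s=1}^{j-2}\tilde a(c,s)\tilde\gamma_{c-s}
\]
has degree at most $c-2j+2$. Every term is divisible by
$u^{\lceil(c-j)/(j-1)\rceil}$, so this remainder lies in $V_{c-j+1}$. Set
$\tilde a(c,j-1)=a(c,j-1)$, and let $\tilde\gamma_{c-j+1}$ be the remainder
divided by this number.

Now $\tilde\gamma_c\in V_c$ is defined for all $j\le c\le N$. For $j<c<2j$,
the polynomials $\tilde\gamma_j,\ldots,\tilde\gamma_{c-1}$ form a basis of
the span of $u,\ldots,u^{c-j}$. Let the $\tilde a(c,s)$ be the coordinates
of $\tilde\gamma_c/u$ in this basis.

Each step produces rational functions of $\epsilon$ over $\Q$ that take the
original values at $\epsilon=0$. Hence, for small $\epsilon$, the degrees
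are as asserted and all $\tilde a(c,s)$ are positive. By construction,
(\ref{eq:rec}) holds for $\tilde a$ and $\tilde\gamma$.
\end{proof}

\begin{lemma}\label{lem:frame}
Let $M>j$ and $z$ be integers. For $j<c\le M$, let
$\eta(c,1)>\cdots>\eta(c,j-1)>0$ be rational. Choose integers
$\lambda_{j+1},\ldots,\lambda_M$ in turn, each a sufficiently large multiple
of all the denominators. Then there is a frame $X$ with
\[
L_X(c,r)=\lambda_c\eta(c,r)-z\quad(j<c\le M),\qquad
L_X(c,r)=L_X(M,r)\quad(c>M).
\]
\end{lemma}

\begin{proof}
Let $\xi(c,r)=\lambda_c\eta(c,r)-z$ for $r<j$, and let $\xi(c,j)=0$. Put
$\delta(c,r)=\xi(c,r)-\xi(c,r+1)$ for $c>j$, and $\delta(j,r)=0$. When
$\lambda_c$ is large enough, $\delta(c,r)\ge\delta(c-1,r)+2j$ for all $r<j$.

Let $U_r$ be the walk that descends from $\overline{r+1}$ to
$\overline{M-1}$ and climbs back. The word $\overline{r+1}\,U_r$ has fewer
than $2j$ letters that are at least $-j$, and at most two copies of each
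smaller letter. By repeating letters of $U_r$, we can therefore arrange
that this word has exactly $\delta(c,r)$ letters greater than $-c$, for each
$j<c\le M$. Set $X_j=\star$, then $X_r=\overline{r+1}\,X_{r+1}U_r$ for
$r=j-1,\ldots,1$, and finally $X=\bar1X_1\bar1$. This is a frame, and
$L_X(c,r)=\sum_{r'\ge r}\delta(c,r')=\xi(c,r)$ for $j<c\le M$. No letter is
less than $-(M-1)$, which gives the assertion for $c>M$.
\end{proof}

\begin{lemma}\label{lem:twins}
For every $j\ge3$ and every nonzero $q$, the set $\F_{j,k}$ contains
periodic $q$-twins for all sufficiently large $k$.
\end{lemma}

\begin{proof}
Since $j\ge3$, we can fix $N\ge2j$ so large that
$f=u^{\lceil(N-1)/(j-1)\rceil}q(u+1)$ lies in $V_N$. Let
$h(c,r)=17^{-4N^2r}$. By Lemma \ref{lem:perturb}, there is a rational
$\epsilon\ne0$ such that all the ratios $\rho(c,r)=h_\epsilon(c,r)/h(c,r)$
lie strictly between $1/2$ and $2$. We build the lists for $P$ and $Q$ in two
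steps.

\medskip\noindent{\bf Step 1.}
Fix $b$ with $j<b\le N$, and let $e=N-b$. Take the inserts
\[
Y=0\,1\cdots e\,(e+1)\,(e+1)\,e\cdots1\,0,\qquad
Y'=0\,1\cdots e\,e\,(e+1)\,e\cdots1\,0 .
\]
The functions $R_Y$ and $R_{Y'}$ agree except at $e$, where they equal
$2e+2$ and $2e+3$.

Apply Lemma \ref{lem:frame} twice, with $M=b+1$, $z=2e+3$ and the same
numbers $\lambda_c$. The first time, use $\eta(c,r)=4^{-r}$. The second
time, replace $\eta(b,r)$ by $4^{-r}\rho(b,r)$, which still decreases
strictly in $r$. We get frames $X$ and $X'$ such that $L_X(c,r)=L_{X'}(c,r)$
for all $c>j$ other than $b$, and
\[
\frac{L_{X'}(b,r)+2e+3}{L_X(b,r)+2e+3}=\rho(b,r).
\]
In both cases $\eta(c,r)<16\,\eta(c,r+1)$. Taking the $\lambda_c$ large, we
may thus assume that both frames satisfy
\begin{equation}\label{eq:cost}
L(c,r)\le16\,L(c,r+1)\qquad(c>j,\ 1\le r\le j-2).
\end{equation}

Give $P$ the pairs $(X,Y')$ and $(X',Y)$, and give $Q$ the pairs $(X,Y)$
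and $(X',Y')$. In (\ref{eq:prod}), these pairs contribute the same factor for
$P$ as for $Q$, unless $c=b$ and $n-c=e$, that is, unless $c=b$ and $n=N$.
In that case the factor for $Q$ is $\rho(b,r)$ times the factor for $P$,
because
\[
\binom{L+R+1}{R+1}\Big/\binom{L+R}{R}=\frac{L+R+1}{R+1}.
\]
Carry out this construction for every $b$.

\medskip\noindent{\bf Step 2.}
Let $g(c,r)$ be the product of the factors that the pairs given to $P$ in
Step 1 contribute when $n=N$. There are at most $2N$ pairs, and each insert
has at most $2N$ letters. By (\ref{eq:cost}),
$g(c,r)\le16^{4N^2}g(c,r+1)$. Hence $\eta(c,r)=h(c,r)/g(c,r)$ decreases
strictly in $r$. Lemma \ref{lem:frame}, with $M=N$ and $z=1$, provides
positive integers $\Lambda_c$ and a frame $X''$ such that
$1+L_{X''}(c,r)=\Lambda_c\,h(c,r)/g(c,r)$ for $j<c\le N$. Give both patterns
the pair $(X'',0)$.

\medskip
The two patterns have the same number of rows, and $C_n^P=C_n^Q$ for
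$n\ne N$. For $n=N$, the arrays in (\ref{eq:prod}) are $\Lambda_ch(c,r)$ for
$P$ and $\Lambda_ch_\epsilon(c,r)$ for $Q$. Therefore
\[
C_N^Q-C_N^P=\Lambda_{j+1}\cdots\Lambda_N\,\epsilon f,
\]
so $P$ and $Q$ are $q$-twins. Appending letters $\bar1$ to both words
$\omega$ raises $k$ by any amount and does not change (\ref{eq:prod}).
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:main}.}
By Lemma \ref{lem:twins}, there is a $K_0\ge5$ such that $\F_{3,K}$ contains
periodic $q$-twins for all $K\ge K_0$. Every $j\ge3K_0+4$ can be written as
$3K+2z$ with $K\ge K_0$ and $z\in\{0,1,2\}$. For these $j$, Lemma
\ref{lem:fold} gives $q$-twins in $\F_{j,k}$ for all $k\ge1$. For each of
the finitely many remaining $j\ge3$, Lemma \ref{lem:twins} covers all but
finitely many $k$. \hfill$\Box$

\section{The growth of $full_n^P$}

Let $P\in\F_{2,k}$, and cut it between rows $i$ and $i+1$ whenever one of
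these rows increases and the other decreases. In any $F\in Full_n^P$, the
largest entry of row $i$ and the smallest entry of row $i+1$ then lie in the
same column. So every entry below the cut is less than every entry above it,
and $full_n^P$ is the product of the corresponding numbers for the pieces.
Each piece is a standard tableau or the mirror image of one, and mirror
images have the same counts. Theorem \ref{thm:full} therefore gives the
order of growth of $full_n^P$ for all two-column patterns.

\medskip\noindent{\bf Proof of Theorem \ref{thm:full}.}
If rows $i$ and $i+1$ belong to the same prime factor, then
$P(i+1,1)<P(i,2)$. Hence every $F\in Full_n^P$ satisfies
\begin{equation}\label{eq:prime}
F(i,c)<F(i+1,c)<F(i,c+1).
\end{equation}
In particular, within one prime factor, all entries of column $c$ are less
than all entries of column $c'$ when $c'\ge c+k$.

\medskip\noindent{\bf Rationality and algebraicity.}
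Encode $F$ by the sequence of rows containing $1,2,\ldots,kn$, flagging the
last occurrence of each row. While this sequence is read, let $x_i$ count
the occurrences of row $i$ so far. Membership in $Full_n^P$ says that each
cell is filled after certain cells in its own and the two adjacent columns.
Whether the next letter is allowed thus depends only on its flag, on which
rows are empty or finished, and on comparisons of the differences
$x_i-x_{i'}$ with $0$, $1$ and $2$. At the end, all rows must be finished and
all differences must vanish.

By (\ref{eq:prime}), $0\le x_i-x_{i+1}\le1$ within a prime factor. For
$d=1$, the codes are therefore recognized by a finite automaton, and $\Phi$
is rational. For $d=2$, one also keeps $x_{k_1}-x_{k_1+1}\ge0$ on a stack.
The codes form a deterministic context-free language, so $\Phi$ is algebraic
by the Chomsky--Sch\"utzenberger theorem \cite{CS}.

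\medskip\noindent{\bf Growth for $d=1$.}
Let $f_m=full_{m+1}^P$. Two linear orders that agree on their common
elements have a common extension. Gluing fillings along a column thus gives
$f_{m+m'}\ge f_mf_{m'}$. Conversely, the glued filling is determined by its
two parts and the relative order of the entries within $k$ columns of the
shared one. So $f_{m+m'}\le Cf_mf_{m'}$ for a constant $C$. By Fekete's
lemma, $C^{-1}\lambda_P^m\le f_m\le\lambda_P^m$ for some $\lambda_P$. This
number is algebraic, since $1/\lambda_P$ is a pole of $\Phi$.

\medskip\noindent{\bf Growth for $d\ge2$.}
Put $\mathbf k=(k_1,\ldots,k_d)$. An element of $Full_n^P$ is specified by
fillings $F_a\in Full_n^{P_a}$ and a lattice path $y$ from $0$ to
$n\mathbf k$. Here $y_a(m)$ counts the entries at most $m$ in the rows of
$P_a$. For $n\ge2$, the path is admissible exactly when the top entry of
$F_a$ in column $c+1$ precedes the bottom entry of $F_{a+1}$ in column $c$,
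for all $a<d$ and $c<n$.

An entry in column $c$ of $F_a$ has rank $k_ac+O(1)$ in $F_a$. Writing
$\Delta_a=y_a/k_a-y_{a+1}/k_{a+1}$, we obtain a constant $H$, independent of
$n$ and the $F_a$, with two properties.
\begin{itemize}
\item[(i)] An admissible path always has $\Delta_a>-H$.
\item[(ii)] A path is admissible if, whenever $y_{a+1}$ increases, either
$\Delta_a\ge H$ or $y_a=nk_a$.
\end{itemize}

Choose steps independently, in direction $a$ with probability $k_a/k$.
Each path to $n\mathbf k$ then has probability $\prod_a(k_a/k)^{k_an}$. The
random walk $Z(m)=y(km)-m\mathbf k$ lives on the lattice of integer vectors
with sum $0$. It has mean zero and bounded jumps. Its jumps include $0$ and
all differences of two unit vectors, so it is strongly aperiodic. Dividing
the $a$-th coordinate by $\sqrt{k_a}$ makes its covariance the identity on
the span of $\mathcal C$, and maps the cone $\mathcal C'$ on which all
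$\Delta_a$ are positive to $\mathcal C$.

For such a walk in a convex cone, Denisov and Wachtel
\cite[Theorem 6 and Remark 4]{DW} prove that
\begin{equation}\label{eq:DW}
\mathbb P\big(s+Z(m)\in\mathcal C'\mbox{ for }m\le n,\ Z(n)=0\big)
\sim C(s)\,n^{-p-(d-1)/2}.
\end{equation}
The constant is positive if both $s+Z$ and $s-Z$ can travel arbitrarily far
in an interior direction without leaving the cone. Given the jumps just
listed, this holds for every lattice point $s\in\mathcal C'$ far enough
from the boundary.

By (i), admissible paths belong to the event in (\ref{eq:DW}) for one fixed
such $s$. For a lower bound, fix a lattice point $s'$ with all
$\Delta_a(s')\ge H+2k$, and fix a large $M$. Go from $0$ to
$M\mathbf k+s+s'$ by raising the coordinates in the order $1,\ldots,d$.
Next make $n-2M$ jumps belonging to the event in (\ref{eq:DW}), with $n-2M$
in place of $n$. Finally go to $n\mathbf k$, again raising the coordinates
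in order. All these paths are admissible by (ii). Hence the number of
admissible paths is
\[
\Theta\Big(\big(k^k\textstyle\prod_ak_a^{-k_a}\big)^nn^{-\alpha}\Big),
\]
uniformly in the $F_a$. Summing over the $F_a$ proves part 2. Since $\Phi$
has radius of convergence $1/\mu$ and coefficients $o(\mu^n)$, it is not
rational. For $d=2$, the cone is a half-line and $p=1$.

\medskip\noindent{\bf The case $d=3$.}
Now $\mathcal C$ is a wedge with inward normals
$(k_1^{-1/2},-k_2^{-1/2},0)$ and $(0,k_2^{-1/2},-k_3^{-1/2})$. Its angle is
$\theta=\arccos\sqrt\kappa$, and $p=\pi/\theta$. The same angle occurs in
Wallner's work on generalized ballot sequences \cite{W}, and we conclude as
he does, by the method of Bostan, Raschel and Salvy \cite{BRS}.

Since $\cos2\theta=2\kappa-1$ is rational, $\alpha$ is irrational unless
$\kappa\in\{\frac14,\frac12,\frac34\}$. In these three cases $\alpha$ is
$4$, $5$ and $7$. Part 2 then shows that $\Phi^{(\alpha-1)}(t)$ has the
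order of $|\log(1-\mu t)|$ as $t\uparrow1/\mu$, which is impossible for an
algebraic function.

If $\alpha$ is irrational, take an integer $m>\alpha$. Then $\Phi^{(m)}(t)$
has the order of $(1-\mu t)^{\alpha-m-1}$. By the theorem of Andr\'e,
Chudnovsky and Katz (see \cite{BRS}), a convergent D-finite series with
integer coefficients is, near $1/\mu$, a finite sum of holomorphic
multiples of $(1-\mu t)^\beta\log^\ell(1-\mu t)$ with $\beta$ rational. So
$\Phi$ is not D-finite. \hfill$\Box$

\medskip
We close with what remains open. We have not determined the finite set of
exceptions in Theorem \ref{thm:main}, and we do not claim that $48$ is the
least length of a counterexample to Nakamura's conjecture. Theorem
\ref{thm:full} gives $full_n^P$ only up to bounded factors. It does not
decide whether $\Phi$ is D-finite for the three exceptional values of
$\kappa$, nor whether $\Phi$ is algebraic or D-finite when $d\ge4$.

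\end{document}
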